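\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Ca}{{\rm Calc}}
\newcommand{\Calg}{{\rm Calc}_{\rm alg}}
\newcommand{\CCn}{{\rm CC}^-_{-\bullet}}
\newcommand{\dd}{{\bf d}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{rmk}{Remark}

\title{Twisted Hochschild chains and the noncommutative Cartan calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dolgushev, Tamarkin and Tsygan on the homotopy Cartan calculus on negative cyclic chains. The $L_\infty$ action is written in closed form, using the Hochschild complex twisted by an automorphism of the bar coalgebra. One cohomology computation shows that it agrees with the action supplied by operads.
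\end{abstract}

\section{Introduction}\label{s:intro}

Multivector fields act on differential forms by Lie derivatives and by contractions. The Cartan formulas say that these operators form a representation of a differential graded Lie algebra (DGLA)
$$\h=\Big(\g[\epsilon,u],\ \delta+u\frac{\partial}{\partial\epsilon}\Big),\qquad |\epsilon|=1,\quad |u|=2,\quad \epsilon^2=0 .$$
In noncommutative calculus $\g$ is the DGLA of Hochschild cochains of an algebra $A$, and forms are replaced by the negative cyclic complex $\CCn(A)$. The main results of Dolgushev, Tamarkin and Tsygan \cite{DTT} are the following.

\smallskip
I. {\bf Existence.} $\CCn(A)$ has an explicit $K[u]$-linear, $(u)$-adically continuous structure of an $L_\infty$ module over $\h$. It can be chosen so that the higher operations vanish when one argument is a derivation.

II. {\bf Comparison.} This structure is equivalent to the one induced by the homotopy calculus structure on Hochschild cochains and chains.

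III. {\bf The Gauss--Manin connection.} The periodic cyclic complex of a family of algebras with a connection carries a flat superconnection.

\smallskip
We prove all three (Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3}). The generating function of the $L_\infty$ operations is
\begin{equation}\label{eq:intro}
\Phi(\theta+\epsilon x)=L^g_{m+\theta}+u\,B^g\,\frac{L^g_x}{\exp(L^g_x)-1},\qquad g=\exp x .
\end{equation}
Here $m$ is the product of $A$, and $L^g$, $B^g$ are the Lie derivative and the Connes operator twisted by the automorphism $g$ of the bar coalgebra $T$. The proof rests on an embedding of chains into $T\otimes T$, under which $L^g_D$ becomes $D\otimes1+1\otimes D$ whenever $D$ commutes with $g$. The only substantial identity then reduces to
$$(g\otimes1-\tau)(1\otimes g+\tau)=g\otimes g-1,$$
where $\tau$ is the flip. This produces an operator $\exp(L^g_x)-1$ where the Cartan formula requires $L^g_x$, and the fraction in (\ref{eq:intro}) converts one into the other.

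{\bf Earlier work.} The first order Cartan formula is due to Rinehart \cite{R} and Getzler \cite{G}, who used it to construct the connection on homology. A statement close to I was proved by Daletskii and Tsygan \cite{DT}. The proof in \cite{T}, \cite{DTT} has three stages. First one builds $A_\infty$ structures on the cyclic chains of the algebra of cochains and on $\CCn(A)$ \cite{TT}. From these one derives an action of an auxiliary DG algebra $B^{\rm tw}$. Finally one inverts, up to homotopy, a quasi-isomorphism $B^{\rm tw}\to U(\h)$. The assertion about derivations requires a further argument with semifree resolutions. None of these steps is used here.

The closest work to ours is \cite{T}. Up to conventions, the Taylor coefficients of $L^g_m$, $B^g$ and $L^g_D$ are its operators $i_Y$, $S_Y$ and $T(D,Y)$, and Proposition \ref{prop:main} below is a generating function form of the action of $B^{\rm tw}$. Our contribution to I is the proof of that proposition and the closed formula (\ref{eq:intro}). Later accounts are \cite{NT}, \cite{T2} and \cite{T3}. The last of these gives explicit formulas for the superconnection and establishes their $p$-adic integrality. We have not compared them with ours term by term, and we make no integrality claim.

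Several ideas are borrowed. Describing Hochschild chains through the bar coalgebra goes back to Quillen \cite{Q}. For an ordinary automorphism, our main identity is the paracyclic identity of Getzler and Jones \cite{GJ}. Twisting by $\exp x$ to obtain a Cartan model is an idea from equivariant cyclic homology \cite{BG}. The passage from I to III is due to Barannikov \cite{Bar}. For II we keep the complex of universal formulas of \cite{DTT}. We replace the classification of its Maurer--Cartan elements by a vanishing lemma and the standard obstruction argument.

The proofs of I and III are self-contained. For II we quote the facts on the Kontsevich--Soibelman operad that are needed to define the homotopy calculus structure. They are stated in \ref{ss:calculi}.

\section{Operators on twisted chains}\label{s:operators}

Throughout, $K$ is a commutative ring containing $\mathbb Q$ and $A$ is a unital DG algebra over $K$. Gradings are cohomological and commutators are graded. The symbol $\pm$ in a formula stands for the Koszul sign.

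\subsection{Cochains}

Put $V=A[1]$ and let $\one\in V$ be the unit, now of degree $-1$. Let $T=\bigoplus_{n\geq0}V^{\otimes n}$ be the coalgebra of words in $V$. Its coproduct cuts a word in two. We write $\Delta w=w_1\otimes w_2$, omitting the summation sign, and similarly for iterated coproducts. Let $p_n:T\to V^{\otimes n}$ be the projections and put $p=p_1$. Thus $p_0$ is the counit.

We identify a coderivation $D$ of $T$ with the Hochschild cochain $pD:T\to V$, so that $Dw=\pm w_1\,pD(w_2)\,w_3$. The commutator of coderivations is the Gerstenhaber bracket. The differential and the product of $A$ define a coderivation $m$ of degree one with $m^2=0$. We have
\begin{equation}\label{eq:unit}
pm(\one v)=v,\qquad pm(v\one)=-(-1)^{|v|}v\qquad(v\in V),
\end{equation}
and $pm$ vanishes on words of length $\neq2$ that contain $\one$. A coderivation $D$ is {\em normalized} if $pD$ vanishes on all words containing $\one$. Normalized coderivations form the DGLA $\g=C^{\bullet+1}(A)$, with $\delta=[m,\cdot\,]$.

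\subsection{Chains}

A {\em chain} is an element of $V\otimes T$. The span of the chains $a\otimes w$ such that $w$ contains $\one$ is the space of {\em degenerate} chains. The quotient by it is the normalized Hochschild complex $C_{-\bullet}(A)$, up to a shift that we ignore. The standard operators are
\begin{align*}
L_D(a\otimes w)&=\pm a\otimes Dw\pm pD(w_3\,a\,w_1)\otimes w_2, & b&=L_m,\\
i_D(a\otimes w)&=\pm pm\big(a\;pD(w_1)\big)\otimes w_2, & B(a\otimes w)&=\pm\one\otimes w_2\,a\,w_1 .
\end{align*}
With these signs $[b,L_D]=L_{\delta D}$; the sign of $L_D$ in \cite{DTT} is chosen differently. The negative cyclic complex is $\CCn(A)=(C_{-\bullet}(A)[[u]],\,b+uB)$.

\subsection{Twisting by an automorphism}\label{ss:twist}

For the rest of this section we allow more general scalars. Let $R$ be a DG commutative $\mathbb Q$-algebra with differential $d_R$, a closed element $u$ of degree two, and a nilpotent ideal $I$. We regard $R$ as a graded ring of scalars for $A$. In particular $m$, all cochains and all tensor products are taken over $R$.

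Fix $x\in\g$ of degree zero such that $px$ takes values in $IV$. Then $g=\exp x$ is a finite sum. It is an automorphism of the coalgebra $T$, and $p_0g=p_0$. Define
$$j:V\otimes T\to T\otimes T,\qquad j(a\otimes w)=\pm w_3\,a\,g(w_1)\otimes w_2 .$$
On $T^{\otimes2}$ and on $T^{\otimes3}$, let $\tau$ move the last factor to the front, with the Koszul sign.

\begin{lemma}\label{lem:Z}
The map $j$ is an isomorphism onto
$$Z=\big\{z\in T\otimes T\ :\ (\Delta\otimes1)z=(1\otimes g\otimes1+\tau)(1\otimes\Delta)z\big\}.$$
Its inverse is $p\otimes1$.
\end{lemma}

{\bf Proof.} The word $w_3\,a\,g(w_1)$ can be cut to the right or to the left of $a$. Since $g$ preserves $\Delta$, this gives
$$(\Delta\otimes1)j(a\otimes w)=\pm w_4\,a\,g(w_1)\otimes g(w_2)\otimes w_3\ \pm\ w_3\otimes w_4\,a\,g(w_1)\otimes w_2 .$$
These are the two terms in the definition of $Z$, so $j$ takes values in $Z$. Also $(p\otimes1)j=1$, because $p_0g=p_0$.

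It remains to show that $p\otimes1$ is injective on $Z$. Let $z\in Z$, put $z_n=(p_n\otimes1)z$, and suppose $z_1=0$. Applying $p_0\otimes p_0\otimes1$ to the equation of $Z$ gives $z_0=2z_0$, so $z_0=0$. Applying $p_n\otimes p\otimes1$ expresses $z_{n+1}$ linearly through $z_n$ and $z_1$. By induction $z=0$. $\Box$

\medskip
For any coderivation $D$ put
$$L^g_D=(p\otimes1)(D\otimes1+1\otimes D)\,j,\qquad N=(1\otimes p_0)\,j,\qquad B^g=sN,$$
where $s(w)=\one\otimes w$. Explicitly,
\begin{align}
L^g_D(a\otimes w)&=\pm a\otimes Dw\pm pD\big(w_3\,a\,g(w_1)\big)\otimes w_2,\label{eq:L}\\
B^g(a\otimes w)&=\pm\one\otimes w_2\,a\,g(w_1).\label{eq:B}
\end{align}
For $g=1$ these are $L_D$ and $B$.

\begin{lemma}\label{lem:norm}
The operators $B^g$, $L^g_m$ and $L^g_D$ $(D\in\g)$ descend to $C_{-\bullet}(A)$. There $(B^g)^2=0$.
\end{lemma}

{\bf Proof.} For normalized $D$ we have $D(w'\one w'')=D(w')\one w''\pm w'\one D(w'')$. Taking $D=x$ gives $g(w'\one w'')=g(w')\,\one\,g(w'')$. Thus a letter $\one$ of $w$ survives in every term of (\ref{eq:B}). In (\ref{eq:L}) it either survives or is an argument of $pD$. This settles $B^g$ and $L^g_D$.

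Now take $D=m$ and fix a letter $\one$ of $w$. The first term of (\ref{eq:L}) does not involve $g$. In the second, the summands with this letter in $w_2$ are degenerate. If the letter lies in $w_1$ or $w_3$, then $pm$ receives both $a$ and $\one$, so it vanishes unless it receives nothing else. Since $p_0g=p_0$, these summands are the same as for $g=1$. Hence $L^g_m-b$ preserves degenerate chains, and so does $L^g_m$.

Finally, $B^g(\one\otimes w)$ is degenerate by (\ref{eq:B}). $\Box$

\subsection{The main identity}

Let $\nabla:V\to V$ be a connection, that is, a map of degree one satisfying the Leibniz rule with respect to $d_R$. Assume $\nabla\one=0$. Then $\nabla$ acts on $T$ and its tensor powers, commutes with $\Delta$ and the $p_n$, and acts on $C_{-\bullet}(A)$. For $\theta\in\g$ of degree one, put
$$Q=\nabla+m+\theta,\qquad L^g_Q=\nabla+L^g_{m+\theta}.$$

\begin{proposition}\label{prop:main}
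Suppose that
\begin{equation}\label{eq:MC}
Q^2=-ux,\qquad [Q,x]=0 .
\end{equation}
Then $L^g_x$ commutes with $L^g_Q$ and with $B^g$, and
$$(L^g_Q)^2=-uL^g_x,\qquad [L^g_Q,B^g]=\exp(L^g_x)-1 .$$
\end{proposition}

{\bf Proof.} Let $Q$ and $x$ act on $T\otimes T$ by the Leibniz rule. Both are compatible with $\Delta$ and $\tau$, and both commute with $g$. Hence they preserve $Z$. By Lemma \ref{lem:Z}, the map $j$ identifies $L^g_Q$ and $L^g_x$ with their restrictions to $Z$. It follows at once that
$$(L^g_Q)^2=-uL^g_x,\qquad [L^g_Q,L^g_x]=0,\qquad \exp(L^g_x)=(p\otimes1)(g\otimes g)j .$$
Applying $1\otimes p_0$, we also get $NL^g_Q=QN$ and $NL^g_x=xN$.

Next put $a=\one$ in (\ref{eq:L}). For a normalized cochain the second term vanishes. So $L^g_xs=sx$, and therefore $L^g_x$ commutes with $B^g=sN$. For $m$ the second term is given by (\ref{eq:unit}): it equals $pg(w_1)\otimes w_2-(-1)^{|w_1||w_2|}p(w_2)\otimes w_1$. Thus
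$$L^g_Q\,s+s\,Q=(p\otimes1)(g\otimes1-\tau)\Delta .$$
Applying $1\otimes1\otimes p_0$ to the equation of $Z$ gives $\Delta N=(1\otimes g+\tau)j$. Since $(g\otimes1)\tau=\tau(1\otimes g)$ and $\tau^2=1$ on $T\otimes T$, we obtain
\begin{align*}
[L^g_Q,B^g]=(L^g_Qs+sQ)N&=(p\otimes1)(g\otimes1-\tau)(1\otimes g+\tau)j\\
&=(p\otimes1)(g\otimes g-1)j=\exp(L^g_x)-1 .\qquad\Box
\end{align*}

Let $\beta(z)=z/(e^z-1)=1-\frac z2+\frac{z^2}{12}-\cdots$. The operator $L^g_x$ is nilpotent, so $\beta(L^g_x)$ is a finite sum.

\begin{proposition}\label{prop:flat}
Under the assumptions (\ref{eq:MC}), the operator $L^g_Q+uB^g\beta(L^g_x)$ on $C_{-\bullet}(A)$ has square zero.
\end{proposition}

{\bf Proof.} By Proposition \ref{prop:main} and Lemma \ref{lem:norm}, its square is
$$-uL^g_x+u\big(\exp(L^g_x)-1\big)\beta(L^g_x)=0 .\qquad\Box$$

\section{The $L_\infty$ action on negative cyclic chains}\label{s:action}

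We return to an algebra $A$ over $K$. A $K[u]$-linear $L_\infty$ module structure on $\CCn(A)$ over $\h$ is a collection of degree one maps
$$\phi_n:S^n_{K[u]}(\h[1])\to{\rm End}_{K[[u]]}\big(\CCn(A)\big),\qquad \phi_0=b+uB .$$
Their sum $\Phi$, viewed as a Chevalley--Eilenberg cochain of $\h$, must satisfy $d_{\rm CE}\Phi+\Phi^2=0$. Here $d_{\rm CE}$ includes the differential of $\h$.

We describe the $\phi_n$ by the generating function $\Phi(\alpha)=\sum_n\frac1{n!}\phi_n(\alpha,\ldots,\alpha)$. In it $\alpha=\sum t_iX_i$, where $X_i\in\g[\epsilon]$ and the $t_i$ are nilpotent graded commuting parameters of degree $1-|X_i|$. Up to the Koszul sign, $\phi_n(X_1,\ldots,X_n)$ is the coefficient of $t_1\cdots t_n$. We write $\alpha=\theta+\epsilon x$, so that $\theta$ has degree one and $x$ has degree zero.

\begin{thm}\label{thm:1}
The formula
$$\Phi(\theta+\epsilon x)=L^g_{m+\theta}+uB^g\beta(L^g_x),\qquad g=\exp x,$$
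defines a $K[u]$-linear, $(u)$-adically continuous structure of an $L_\infty$ module over $\h$ on $\CCn(A)$. Moreover:
\begin{itemize}
\item[a)] $\phi_1(D)=L_D$, and $\phi_1(\epsilon D)=i_D$ modulo $u$;
\item[b)] $\phi_n$ vanishes if two of its arguments lie in $\g$;
\item[c)] if $D$ is a cochain of one argument, for example a derivation, then $\phi_n(D,X_2,\ldots,X_n)=0$ for all $n>1$ and all $X_i\in\h$.
\end{itemize}
\end{thm}

{\bf Proof.} By Lemma \ref{lem:norm}, the Taylor coefficients of $\Phi$ are multilinear operations on $C_{-\bullet}(A)$. They have degree at most one in $u$, so they extend $K[u]$-linearly and continuously. Setting $\alpha=0$ gives $\phi_0=b+uB$.

It suffices to check the $L_\infty$ identity on arguments $X_1,\ldots,X_n$, where each $X_i$ is $D_i$ or $\epsilon D_i$ with $D_i\in\g$. Let $\mathfrak f$ be the free DGLA over $K$ on symbols $D_1,\ldots,D_n$, with its map to $\g$. Grade it by length, the number of symbols. Each graded piece is a free $K$-module of finite rank.

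Let $R$ be the Chevalley--Eilenberg cochain algebra of $\mathfrak f[\epsilon,u]$ over $K[u]$, modulo cochains of length greater than $n$. It is generated over $K[u]$ by the coordinates $t_k$ dual to a homogeneous basis $Y_k$ of $\mathfrak f[\epsilon]$, which we choose to contain the $X_i$. The $t_k$ generate a nilpotent ideal. By the definition of $d_R$, the element $\alpha=\sum t_kY_k=\theta+\epsilon x$ satisfies
$$d_R\alpha+\delta\alpha+u\frac{\partial\alpha}{\partial\epsilon}+\frac12[\alpha,\alpha]=0 .$$
The two components of this equation are
$$(d_R+\delta)\theta+\tfrac12[\theta,\theta]=-ux,\qquad (d_R+\delta)x+[\theta,x]=0 .$$
These are the conditions (\ref{eq:MC}) for the algebra $R\otimes_KA$ with $\nabla=d_R\otimes1$. Proposition \ref{prop:flat} gives $(d_R+\Phi(\alpha))^2=0$. In this equation, the coefficient of the product of the coordinates dual to $X_1,\ldots,X_n$ is the required identity.

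Statement a) is read off from (\ref{eq:L}). Statement b) holds because $\Phi$ is affine in $\theta$. For c), note that $\theta$ enters only through $L^g_\theta$. If $D$ has one argument, then (\ref{eq:L}) and $p_0g=p_0$ show that $L^g_D=L_D$, which does not depend on $x$. $\Box$

\section{Comparison with the homotopy calculus}\label{s:comparison}

In this section $K$ is a field of characteristic zero and $A$ is an associative algebra, as in \cite{DTT2}.

\subsection{Calculi and their operads}\label{ss:calculi}

A {\em calculus} consists of a Gerstenhaber algebra $\mathcal V$, a module $\Omega$ over its commutative product, with action $\iota$, and an operator $d$ on $\Omega$ of degree $-1$ with $d^2=0$. One puts $L_a=[d,\iota_a]$ and requires $[L_a,\iota_c]=\pm\iota_{[a,c]}$. Signs are fixed so that $X+\epsilon Y\mapsto L_X+\iota_Y$ is an action of $\mathcal V[1][\epsilon]$. For a DG calculus, this makes $(\Omega[[u]],b+ud)$ a DG module over $\mathcal V[1][\epsilon,u]$. We call it the {\em Cartan module}.

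Let $\Ca$ be the two-colored operad of calculi. Let $\pi:\Ca_\infty\to\Ca$ be its cobar--bar resolution, a surjective quasi-isomorphism. It receives a map from the shifted $L_\infty$ operad.

Let $\Calg$ be the Kontsevich--Soibelman operad of natural operations on normalized cochains and chains \cite[Section 11]{KS}, \cite[Section 4.1]{DTT2}. Its operations are built from the product, the unit and insertions into cochains, preserving the cyclic order of the entries of a chain. An identity between such operations can be checked on algebras. Indeed, distinct reduced expressions stay linearly independent in the algebra freely generated by letters and formal values of the cochains.

We quote two facts from \cite{KS} and \cite[Sections 4 and 5]{DTT2}.
\begin{itemize}
\item[(A)] The classes of the cup product, the Gerstenhaber bracket, $i$, $L$ and $B$ define an isomorphism $\Ca\cong H(\Calg)$.
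\item[(B)] This isomorphism is induced by a quasi-isomorphism $\rho:\Ca_\infty\to\Calg$. It sends the binary $L_\infty$ bracket to the Gerstenhaber bracket, and the higher $L_\infty$ brackets to zero.
\end{itemize}
The homotopy calculus structure on $(C^\bullet(A),C_{-\bullet}(A))$ is by definition the pullback along $\rho$. We allow any $\rho$ as in (B). To obtain an $L_\infty$ module over $\h$, one joins this pair to a DG calculus by quasi-isomorphisms of $\Ca_\infty$ algebras and transfers the Cartan module back. The result is defined up to equivalence. We call it the {\em operadic} structure.

\subsection{Universal formulas}

Let $\mathcal P$ be one of the three operads. Let $\mathcal M(n)$ be its complex of operations with $n$ cochain arguments and one chain argument. Let $W$ have a basis $\theta,x$, regarded as cochains of degrees $2$ and $1$, hence of degrees $1$ and $0$ in the Lie algebra. Put
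$$E_{\mathcal P}=\prod_{n,k\geq0}u^k\,\mathcal M(n)\otimes_{S_n}W^{\otimes n}.$$
This is an associative algebra under composition. We call $n+k$ the {\em weight}, and write $c_n$ for the weight $n$ component of an element $c$.

The differential of $E_{\mathcal P}$ is $\delta+\partial$. Here $\delta$ is the differential of the operad, and $\partial$ is the Chevalley--Eilenberg derivation
$$\partial\theta=-ux-\tfrac12[\theta,\theta]-\cdots,\qquad \partial x=-[\theta,x]-\cdots .$$
The dots denote higher brackets and occur only for $\Ca_\infty$. For the other two operads $\partial$ raises the weight by exactly one. By (A), and since the characteristic is zero, $H(E_{\Calg},\delta)=E_{\Ca}$.

A {\em universal structure} is an element $\lambda$ of degree one and positive weight such that
$$(\delta+\partial)\lambda+\lambda^2=0 .$$
On every $\mathcal P$-algebra, $\Phi=b+\lambda$ is then the generating function of an $L_\infty$ module. If $\gamma=1+h$, with $h$ of degree zero and positive weight, then
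\begin{equation}\label{eq:gauge}
\lambda^\gamma=\gamma^{-1}\lambda\gamma+\gamma^{-1}(\delta+\partial)\gamma=\lambda+\gamma^{-1}\big((\delta+\partial)h+[\lambda,h]\big)
\end{equation}
is again a universal structure. The element $\gamma$ gives a $K[u]$-linear continuous $L_\infty$ isomorphism between the two modules. We say that $\lambda$ and $\lambda^\gamma$ are {\em conjugate}.

The Cartan module corresponds to
$$\lambda^0=ud+L_\theta+\iota_x\in E_{\Ca}.$$
A universal structure $\lambda\in E_{\Calg}$ is {\em of Cartan type} if the $\delta$-cohomology class of $\lambda_1$ is $\lambda^0$. The structure of Theorem \ref{thm:1} is of Cartan type. Indeed, (\ref{eq:L}) and (\ref{eq:B}) involve only operations of $\Calg$, and the weight one part of $\Phi$ is $uB+L_\theta+i_x$.

\subsection{Uniqueness}

The differential $\dd=\partial+[\lambda^0,\cdot\,]$ on $E_{\Ca}$ raises the weight by one.

\begin{lemma}\label{lem:vanish}
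Every $\dd$-cocycle in $E_{\Ca}$ of degree one and weight $n\geq2$ is a coboundary.
\end{lemma}

{\bf Proof.} Let $\fl$ be the free graded Lie algebra on $\theta$ and $x$. The free Gerstenhaber algebra on these generators is $S^{+}(\fl[-1])$. A calculus over it is the same as a module over the Lie algebra $\fl[\epsilon]\oplus Kd$, where $[d,\epsilon y]=y$ and $[d,y]=[d,d]=0$ for $y\in\fl$. Indeed, $\iota$ extends multiplicatively from $\fl$, and the relation $[L_a,\iota_c]=\pm\iota_{[a,c]}$ extends by the Leibniz rule. So $E_{\Ca}$ is the weight completion of $U(\fl[\epsilon]\oplus Kd)[u]$.

{\em Removing $\theta$.} Grade by the number of $\theta$'s. The part of $\dd$ that raises this number is $\dd'=\partial|_{u=0}+[L_\theta,\cdot\,]$. It kills $d$ and $u$, and is induced by the differential
$$\theta\mapsto\tfrac12[\theta,\theta],\qquad x\mapsto0$$
on $\fl$. A word in $U(\fl)=K\langle\theta,x\rangle$ is a string of powers of $\theta$ separated by $x$'s. So $U(\fl)$ is a direct sum of tensor powers of the complex $(K[\theta],\ \theta\mapsto\theta^2)$, whose cohomology is $K$. Hence $U(\fl)$ is acyclic in positive $\theta$-degree. By the Poincar\'e--Birkhoff--Witt isomorphism the same holds for its direct summand $\fl$, and then for $U(\fl[\epsilon]\oplus Kd)\cong S(\fl[\epsilon]\oplus Kd)$.

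Let $c$ be a $\dd$-cocycle of weight $n$. Its component of top $\theta$-degree is $\dd'$-closed. If that degree is positive, the component equals $\dd'h$ for some $h$, and $c-\dd h$ has smaller top $\theta$-degree. We may therefore assume that $c$ does not involve $\theta$.

{\em The remaining algebra.} Put $L=L_x$ and $\iota=\iota_x$. The elements not involving $\theta$ form a free $K[u,L]$-module with basis $1,\iota,d,\iota d$, of degrees $0,1,-1,0$. In this algebra $L$ is central of degree zero, $\iota^2=d^2=0$, $d\iota+\iota d=L$, and $\dd=[ud+\iota,\cdot\,]$. An element of degree one and weight $n$ has the form $c=L^{n-1}(\mu\,ud+\nu\,\iota)$ with $\mu,\nu\in K$, and $\dd c=(\mu+\nu)uL^n$. So a cocycle is a multiple of
$$L^{n-1}(ud-\iota)=\dd\big(L^{n-2}\iota d\big).\qquad\Box$$

\begin{thm}\label{thm:2}
Any two universal structures of Cartan type are conjugate. The $L_\infty$ module structure of Theorem \ref{thm:1} is equivalent to the operadic one.
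\end{thm}

{\bf Proof.} Let $\lambda,\lambda'$ be of Cartan type, and suppose that $c=\lambda'-\lambda$ vanishes in weights less than $n$. We find $h$ such that $\lambda^{1+h}$ agrees with $\lambda'$ in weight $n$ as well.

If $n=1$, then $c_1=\delta h$ for some $h$ of weight one, and (\ref{eq:gauge}) applies.

Let $n\geq2$. We have $(\delta+\partial)c+[\lambda,c]+c^2=0$, and $c^2$ has weight at least $n+2$. Hence
$$\delta c_n=0,\qquad \partial c_n+[\lambda_1,c_n]=-\delta c_{n+1}.$$
So the class of $c_n$ in $E_{\Ca}$ is a $\dd$-cocycle. By Lemma \ref{lem:vanish} there are $h_{n-1}$ and $h_n$ with
$$\delta h_{n-1}=0,\qquad c_n=\partial h_{n-1}+[\lambda_1,h_{n-1}]+\delta h_n .$$
By (\ref{eq:gauge}), $h=h_{n-1}+h_n$ has the required property. The product of the successive elements $1+h$ converges in the weight filtration. This proves the first assertion.

It remains to see that the operadic structure is of Cartan type. The map $E_{\Ca_\infty}\to E_{\Ca}$ induced by $\pi$ is onto, and its kernel is $\delta$-acyclic in each weight. Lift $\lambda^0$ to an element $\tilde\lambda$ of degree one and positive weight. Then $r=(\delta+\partial)\tilde\lambda+\tilde\lambda^2$ lies in the kernel and satisfies $(\delta+\partial)r+[\tilde\lambda,r]=0$. Its lowest weight component is therefore $\delta$-closed, hence equal to $\delta k$ with $k$ in the kernel. Replace $\tilde\lambda$ by $\tilde\lambda-k$ and repeat. In the limit, $\tilde\lambda$ is a universal structure lifting $\lambda^0$.

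Now $\tilde\lambda$ assigns an $L_\infty$ module to every $\Ca_\infty$ algebra, functorially, and assigns the Cartan module to a DG calculus. So any chain of quasi-isomorphisms joining $(C^\bullet(A),C_{-\bullet}(A))$ to a DG calculus joins the module defined by $\rho(\tilde\lambda)$ to the Cartan module of that calculus. In other words, $\rho(\tilde\lambda)$ represents the operadic structure. It is of Cartan type by (B). $\Box$

\begin{rmk}{\rm
The structure built in \cite{T} and \cite{DTT} is also given by operations of $\Calg$ and induces the Cartan action on homology; see \cite[Section 4.2]{DTT}. Theorem \ref{thm:2} therefore identifies it with ours.}
\end{rmk}

\section{The Gauss--Manin superconnection}\label{s:GM}

Let $S$ be a real, complex or algebraic manifold in characteristic zero. Let $\mathcal A$ be a sheaf of unital $\mathcal O_S$-algebras, with a connection $\nabla$ that need not respect the product. We assume $\nabla1=0$; see Remark \ref{rmk:unit} for the general case. Put
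$$x=-u^{-1}(\nabla+m)^2=-u^{-1}(\nabla m+\nabla^2),\qquad g=\exp x,$$
where $\nabla m=[\nabla,m]$.

\begin{thm}\label{thm:3}
The operator
$$\nabla_{\rm GM}=\nabla+L^g_m+uB^g\beta(L^g_x)$$
is a flat superconnection on $\Omega^\bullet_S\otimes_{\mathcal O_S}{\rm CC}^{\rm per}_{-\bullet}(\mathcal A)$. Its component of form degree zero is $b+uB$.
\end{thm}

{\bf Proof.} Work locally, with $R=\Omega^\bullet_S[u,u^{-1}]$ and $I$ the ideal of forms of positive degree. The coderivation $x$ is $R$-linear, of degree zero, and takes values in $IV$. It is normalized by (\ref{eq:unit}) and $\nabla1=0$. For $Q=\nabla+m$, both conditions (\ref{eq:MC}) hold by the definition of $x$. So $\nabla_{\rm GM}^2=0$ by Proposition \ref{prop:flat}.

All terms except $\nabla$ are $R$-linear, which gives the Leibniz rule. Modulo $I$ we have $x=0$, which gives the last assertion. Only finitely many powers of $u$ occur, so the formula extends to Laurent series in $u$. $\Box$

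\begin{rmk}\label{rmk:unit}{\rm
If $\nabla1\neq0$, adjoin a new horizontal unit to $\mathcal A$. The operator $\nabla_{\rm GM}$ commutes with the map induced by the augmentation to $\mathcal O_S$. It therefore acts on the kernel of that map, which is the standard unnormalized periodic complex of $\mathcal A$.}
\end{rmk}

\begin{rmk}{\rm
Put $y=-u^{-1}\nabla m$, and let $S_y$ be the part of $B^{\exp y}$ linear in $y$. The component of $\nabla_{\rm GM}$ of form degree one is
$$\nabla+i_y+uS_y-\tfrac u2BL_y .$$
The first three terms are Getzler's operator \cite{G}. The last is null-homotopic, because $uL_y=[b+uB,\,i_y+uS_y]$ and $B$ anticommutes with $b+uB$. So $\nabla_{\rm GM}$ induces Getzler's connection on homology.}
\end{rmk}

\end{document}
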